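\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\tq}{\ft^*_{\Q}}
\newcommand{\IC}{I\!C}
\newcommand{\IH}{I\!H}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\git}{/\!\!/}
\newcommand{\codim}{\operatorname{codim}}
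\newcommand{\mob}{\operatorname{mob}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Intersection cohomology of abelian symplectic reductions}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
Let a torus act on a semiprojective symplectic variety $X$, which may be singular. We give a closed formula for the intersection Betti numbers of every symplectic reduction of $X$, generic or not, in terms of the fixed loci of subtori. Conversely, we show that the reductions determine the intersection Betti numbers of $X$, through the characteristic polynomials of a hyperplane arrangement. As an application, we compute the intersection Betti numbers of the spectrum of the Cox ring of the universal deformation of any conical symplectic resolution.
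\end{quote}
}
\bigskip

\noindent
Let $X$ be a complex variety with symplectic singularities \cite{Be}, and let $T$ be a torus of rank $r$ that acts faithfully on $X$ and preserves the symplectic form. We will assume that $X$ is projective over an affine cone, that the scaling action lifts to $X$ and commutes with $T$, and that the form has positive weight. Normalized nilpotent orbit closures, quiver varieties, and their symplectic resolutions are typical examples. The action has a homogeneous moment map $\mu:X\to\ft^*$. Once an equivariant ample line bundle $L$ is fixed, each rational character $\theta$ of $T$ determines a {\bf symplectic reduction}\footnote{We discard those irreducible components that contain no stable points. See Section \ref{ham} for the precise definition.}
$$X_\theta=\mu^{-1}(0)\git_{\!\theta}\,T.$$
We write $P_X(q)=\sum_i\dim\IH^i(X;\Q)\,q^{i/2}$, and we abbreviate $P_{X_\theta}$ to $P_\theta$.

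For ordinary GIT quotients of smooth projective varieties, Kirwan gave a formula for the Betti numbers in the generic case \cite{Ki1}, and an algorithm for the intersection Betti numbers in general \cite{Ki2}. The corresponding problem for symplectic, or hyperk\"ahler, reductions is much less well understood; see \cite{JKK}. When $X$ is a vector space, the reductions $X_\theta$ are hypertoric varieties, and the answer is due to Bielawski and Dancer \cite{BD} and Hausel and Sturmfels \cite{HS} for generic $\theta$, and to Proudfoot and Webster \cite{PW} for $\theta=0$. Hausel's Fourier transform \cite{Ha} treats generic reductions of vector spaces by other groups, and the integrality theorems of \cite{MR,He,BDIKP} treat stacks that are locally modeled on linear actions. Each of these results on symplectic reductions begins with a smooth space. We will solve the problem for tori, allowing both $X$ and $X_\theta$ to be singular.

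The answer is expressed in terms of a hyperplane arrangement. For $x\in X$, the Lie algebra $\ft_x$ of the stabilizer acts on the line $L_x$ by a character, and the extensions of this character to $\ft$ form an affine subspace $\langle x\rangle\subseteq\tq$. Only finitely many subspaces arise in this way. We call a finite arrangement $\A$ of affine hyperplanes in $\tq$ {\bf adapted} if each $\langle x\rangle$ is a {\bf flat}, that is, a nonempty intersection of hyperplanes of $\A$. (The whole space counts as a flat.) Let $\mob$ be the M\"obius function of the poset of flats, ordered by reverse inclusion. For a flat $F$, let $F^\circ$ be the complement in $F$ of all smaller flats, and let
$$\chi_F(t)=\sum_{G\subseteq F}\mob(F,G)\,t^{\dim G}.$$
This {\bf characteristic polynomial} counts the points of $F^\circ$ over a field with $t$ elements and large characteristic \cite{At}.

Our first result (Theorem \ref{main}) recovers the Betti numbers of $X$ from those of its reductions. It says that one should add up the polynomials $P_\theta$ over all $\theta$, as if the ground field had $1-q^{-1}$ elements.

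\begin{theorem*}
If $\A$ is adapted, then $P_\theta$ takes a constant value $P_F$ on each $F^\circ$, and
$$P_X(q)=(-q)^r\sum_F\chi_F(1-q^{-1})\cdot P_F(q).$$
\end{theorem*}

The proof reduces to the case of a circle, which we treat in Section \ref{circle}. There we play Poincar\'e duality against the degree bounds for intersection cohomology, as Kazhdan and Lusztig \cite[\S 4]{KL} do for Schubert varieties and Proudfoot and Webster \cite[\S 4]{PW} do for stratified cones. Those arguments require the strata and their point counts, about which we know nothing. We use instead the fact that Braden's hyperbolic localization \cite{Br} takes the intersection complex to a perverse sheaf (Proposition \ref{perverse}).

In Section \ref{reductions} we turn to the Betti numbers of the reductions themselves. To each flat $E$ we attach the fixed locus $X^E=\{x\mid\langle x\rangle\subseteq E\}$, along with the Poincar\'e polynomial $\varphi_E(q)$ of the hyperbolic localization to $X^E$. If $X$ is smooth, then $\varphi_E$ is the sum of $q^{\codim(Z)/2}P_Z(q)$ over the components $Z$ of $X^E$. We obtain the following formula (Theorem \ref{forward}), which specializes to the hypertoric ones cited above.

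\begin{theorem*}
For every $\theta\in\tq$,
$$P_\theta(q)=\sum_{G\ni\theta}\ \sum_{E\subseteq G}\ \frac{\mob(G,E)\cdot\varphi_E(q)}{(-q)^{\codim G}\,(1-q)^{\dim G}}.$$
\end{theorem*}

Section \ref{cox} concerns a family of examples in which it is the reductions that are known. A conical symplectic resolution $M$ has a universal Poisson deformation, and the spectrum of the Cox ring of this deformation is an affine cone $X$. When $M=T^*(G/P)$, for instance, $X$ is the affine closure of $T^*(G/[P,P])$, a parabolic version of the variety studied in \cite{DKS,GK}. Such a cone need not have a symplectic resolution of its own, and its singularities are hard to describe. Dancer, Martens, and Proudfoot \cite{DMP} found a recursion for the intersection cohomology of a related, non-symplectic cone, the affine closure of $G/U$, by using its orbits and their slices. We obtain a closed formula that needs no such information (Theorem \ref{coxthm}).

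\begin{theorem*}
Let $X$ be the cone associated to $M$. For each flat $F$ of Namikawa's arrangement, let $M_F$ be a corresponding partial resolution, and let $h_F$ be the $h$-polynomial of the broken circuit complex of the arrangement induced on $F$. Then
$$P_X(q)=\sum_F(-q)^{\codim F}\,h_F(q)\cdot P_{M_F}(q).$$
\end{theorem*}

\section{Hamiltonian varieties}\label{ham}
In this section we introduce a class of varieties that contains those of the introduction and is closed under reduction by subtori. Varieties are complex and reduced, and they may be reducible or empty. If $X$ is equidimensional, we normalize the intersection complex $\IC_X$ so that it is $\Q$ in degree zero on the smooth locus. We regard it as a complex of mixed Hodge modules \cite{Sa}, pure of weight zero.

Let $\bS=\C^\times$. An $\bS$-variety is {\bf semiprojective} if it has an equivariant projective map to a vector space on which $\bS$ acts with positive weights. The fiber over the origin is called the {\bf core}. The cohomology of an $\bS$-equivariant complex is unchanged by restriction to the core \cite{Sp}. If the complex is pure of weight zero, it follows that its cohomology in degree $i$ is pure of weight $i$, and by duality the same is true with compact supports.

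A {\bf Hamiltonian \boldmath$T$-variety} is an equidimensional semiprojective variety $X$ with a Poisson bracket, an action of $T$ commuting with $\bS$, a $(T\times\bS)$-equivariant ample line bundle $L$, and a $T$-invariant map $\mu:X\to\ft^*$ that is homogeneous of positive degree. Writing $\mu_\xi=\langle\mu,\xi\rangle$ for $\xi\in\ft$, we require the following conditions.
\begin{itemize}
\item[(H1)] The derivation $\{\mu_\xi,-\}$ is the action of $\xi$.
\item[(H2)] If $\xi\in\ft_x$, then $\mu_\xi(x)=0$.
\item[(H3)] The points with finite stabilizer in $T$ are dense.
\end{itemize}

\begin{lemma}\label{sympl}
The symplectic varieties of the introduction are Hamiltonian $T$-varieties.
\end{lemma}

\begin{proof}
Suppose that the form $\omega$ has weight $\ell>0$, and let $e$ be the vector field generating $\bS$. On the smooth locus, $\beta=\ell^{-1}\iota_e\omega$ is a $T$-invariant primitive of $\omega$. Thus the functions $\mu_\xi=\beta(\xi)$ satisfy (H1), up to an overall sign, and they extend to $X$ by normality. Condition (H3) holds because the action is faithful.

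By \cite[2.3]{Ka1}, $X$ is a finite union of smooth, locally closed Poisson subvarieties on which the bracket is nondegenerate. On each of them, the zeros of $\xi$ are critical points of $\mu_\xi$. Hence $\mu_\xi$ takes finitely many values on the zero locus of $\xi$. This set of values is preserved by $\bS$, which proves (H2).
\end{proof}

We will use the standard description of GIT for tori; see \cite{Th,BH}. For $x\in X$, let $\Pi(x)\subseteq\tq$ be the set of all $\chi/m$ such that $m>0$ and some section of $L^m$ of weight $\chi$ is nonzero at $x$. This is a convex polyhedron with affine span $\langle x\rangle$, which is a translate of $\ft_x^\perp$. Only finitely many polyhedra occur, and the faces of $\Pi(x)$ are the polyhedra of the points of $\overline{Tx}$. The point $x$ is $\theta$-semistable if and only if $\theta\in\Pi(x)$. Its orbit is closed in the semistable locus if and only if $\theta$ lies in the relative interior of $\Pi(x)$, and it is stable if and only if $\theta$ lies in the interior.

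The quotient $Z_\theta=X\git_{\!\theta}\,T$ is projective over $\Spec\C[X]^T$, and is therefore semiprojective. We define the {\bf reduction} $X_\theta\subseteq Z_\theta$ to be the closure of the image of the set of stable points of $\mu^{-1}(0)$. If there are no such points, then $X_\theta$ is empty and $P_\theta=0$.

\begin{lemma}\label{product}
Let $T'\subseteq T$ be a subtorus of rank $e$ with moment map $\mu'$, and let $x$ be a point of $D=(\mu')^{-1}(0)$ with finite stabilizer in $T'$. There is an isomorphism of analytic germs $(X,x)\cong(D,x)\times(\C^e,0)$ under which $\mu'$ is the second projection. If $B\subseteq X$ is a closed Poisson subvariety or the fixed locus of a subtorus of $T$, this isomorphism takes $B$ to $(B\cap D)\times\C^e$.
\end{lemma}

\begin{proof}
The space $\ft_x^\perp$ surjects onto $(\ft')^*$. By taking ratios of sections, we may thus find invertible $T$-eigenfunctions $f_1,\ldots,f_e$ near $x$ whose weights $\chi_1,\ldots,\chi_e$ restrict to a basis of $(\ft')^*$. The derivations $v_i=f_i^{-1}\{f_i,-\}$ are $T$-invariant, so they preserve the ideal of $B$ in both cases. They integrate to local flows on $X$ that preserve $B$. By (H1), the flow of $v_i$ translates $\mu'$ with constant velocity $\pm\chi_i$. The map
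$$(y,s)\mapsto\exp(s_1v_1)\cdots\exp(s_ev_e)\,y$$
from $D\times\C^e$ to $X$ is therefore invertible near $(x,0)$: one reads off $s$ from the value of $\mu'$ and flows backward.
\end{proof}

In particular, $X_\theta$ is equidimensional of dimension $\dim X-2r$. More generally,\pagebreak[1] let $\fa\subseteq\tq$ be a nonempty affine subspace. It is the fiber of $\tq\to(\ft')^*_\Q$ over a point $\eta$, for a unique subtorus $T'$. We write $X_\fa$ for the reduction of $X$ by $T'$ at $\eta$.

\begin{lemma}\label{stages}
The variety $X_\fa$ is a Hamiltonian $T/T'$-variety, whose space of stability parameters may be identified with $\fa$. For all $\theta\in\fa$, we have $(X_\fa)_\theta=X_\theta$. If $y\in X_\fa$ is a fixed point with $\Pi(y)=\{\theta\}$, then $\langle x\rangle\cap\fa=\{\theta\}$ for some $x\in X$.
\end{lemma}

\begin{proof}
The quotient $Z'=X\git_{\!\eta}\,T'$ is Poisson, and the components of $\mu'$ are central functions on it. In characteristic zero, a derivation that preserves an ideal preserves the minimal primes over it. Since $X_\fa$ is a union of irreducible components of the zero locus of $\mu'$, it is a Poisson subvariety of $Z'$. The map $\mu$ descends to a map $X_\fa\to(\ft/\ft')^*$ satisfying (H1).

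After twisting by a point of $\fa$, a power of $L$ descends to $Z'$. This identifies the parameter space with $\fa$, and the quotient of $Z'$ at $\theta$ with $Z_\theta$. If $y\in X_\fa$ is the image of a point $x$ with closed $T'$-orbit in the semistable locus, then $\Pi(y)=\Pi(x)\cap\fa$, and $\fa$ meets the relative interior of $\Pi(x)$. This proves the last assertion. The stabilizer of $y$ in $T$ has Lie algebra $\ft'+\ft_x$, which is annihilated by $\mu(x)$, so (H2) holds. By Lemma \ref{product} and condition (H3) for $X$, no component of the $T'$-stable part of $(\mu')^{-1}(0)$ is fixed by a nontrivial subtorus of $T$. This gives (H3) for $X_\fa$.

Let $U\subseteq X_\fa$ be the image of the $T'$-stable points, a dense open set. The formula for $\Pi(y)$ shows that the $\theta$-stable points of $\mu^{-1}(0)\subseteq X$ are exactly the lifts of the $\theta$-stable points of $U\cap\mu^{-1}(0)$. The complement of $U$ is the part of $X_\fa$ covered by the fixed loci of the nontrivial subtori of $T'$. The ideals of these loci are preserved by brackets with $T'$-invariant functions, so the complement of $U$ is a Poisson subvariety. Applying Lemma \ref{product} to $X_\fa$, we see that $U$ meets the stable part of the zero level of $X_\fa$ in a dense set. Thus $(X_\fa)_\theta=X_\theta$.
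\end{proof}

\section{Circle actions}\label{circle}
Throughout this section, $T=\C^\times$ and $X$ is a Hamiltonian $T$-variety of dimension $n$. Our aim is to compare $P_X$ with the polynomials $P_\theta$.

We will compute in Grothendieck groups of mixed Hodge modules. Such a group is free on the classes of the simple modules, and so it is graded by weight. We write $q$ for the Tate twist $(-1)$, which raises weights by two. Note that multiplication by $1-q$ is injective.

We call $c\in\Q$ {\bf critical} if $\Pi(x)=\{c\}$ for some $x$, and {\bf regular} otherwise. Every endpoint of an interval $\Pi(x)$ is critical. Hence semistability and stability coincide at regular values.

\begin{lemma}\label{regular}
Let $\theta$ be regular, and let $\pi$ be the map from the stable locus to $Z_\theta$. Then $[\pi_!\IC_X]=(q-1)[\IC_{Z_\theta}]$, the restriction of $\IC_{Z_\theta}$ to $X_\theta$ is $\IC_{X_\theta}$, and $P_{Z_\theta}=P_\theta$.
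\end{lemma}

\begin{proof}
Let $V$ be the stable locus, and let $\Gamma\subset T$ be a finite subgroup containing the stabilizers of all points of $V$. Then $\pi$ is the composition of the finite map $f:V\to V/\Gamma$ with a principal $\C^\times$-bundle $g$, and
$$(f_*\IC_V)^\Gamma=\IC_{V/\Gamma}=g^*\IC_{Z_\theta}.$$
Since $T$ is connected, $\Gamma$ acts trivially on the cohomology sheaves of $\pi_!\IC_V$. Thus $\pi_!\IC_V=g_!g^*\IC_{Z_\theta}$, which gives the first statement.

By Lemma \ref{product}, $\IC_V$ restricts to the intersection complex of $V\cap\mu^{-1}(0)$. Taking $\Gamma$-invariants and descending along $g$ gives the second statement. The core of $Z_\theta$ is complete and $\bS$-stable, so $\mu$ vanishes on it, and it is also the core of $X_\theta$. The third statement follows.
\end{proof}

Now fix a critical value $c$, and let $U$ be the $c$-semistable locus. Put
$$A_c^+=\{x\mid\min\Pi(x)=c\},\qquad A_c^-=\{x\mid\max\Pi(x)=c\},\qquad B_c=A_c^+\cap A_c^-.$$
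Then $B_c$ is the fixed locus of $U$, and the closed subsets $A_c^\pm\subseteq U$ are its attracting and repelling sets. The quotient map $U\to Z_c$ embeds $B_c$ as a closed subvariety, and it restricts to the limit maps $p^\pm:A_c^\pm\to B_c$. The complement of $A_c^+\cup A_c^-$ is the stable locus. Since $\mu$ is invariant, (H2) implies that it vanishes on $A_c^\pm$.

Let $\iota^\pm$ be the inclusion of $A_c^\pm$ into $U$. The {\bf hyperbolic localizations} of a complex $K$ on $U$ are $\Phi^\pm K=p^\pm_!(\iota^\pm)^*K$. If $K$ is $T$-equivariant, then Braden's theorem \cite[Theorem 1]{Br} provides isomorphisms\footnote{Braden assumes normality. We need the isomorphisms only locally, and only for the underlying complexes of sheaves, so we may embed an invariant affine open subset of $U$ into a representation of $T$.}
\begin{equation}\label{braden}
\Phi^\pm K\cong p^\mp_*(\iota^\mp)^!K.
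\end{equation}
We write $\Phi_c^\pm=\Phi^\pm\IC_U$.

\begin{proposition}\label{perverse}
The complexes $\Phi_c^\pm[n]$ are Hodge modules, pure of weight $n$, and $[\Phi_c^+]=[\Phi_c^-]$.
\end{proposition}

\begin{proof}
Write $\IC=\IC_U$. Let $i$ be the inclusion of $U\cap\mu^{-1}(0)$ into $U$, and let $j$ be the inclusion of its complement. Since $\mu$ vanishes on both $A_c^+$ and $A_c^-$, the functors $\Phi^\pm$ kill $j_!j^*\IC$ by definition, and they kill $j_*j^*\IC$ by \eqref{braden}. Therefore
$$\Phi^\pm(i_*i^*\IC)\cong\Phi^\pm_c\cong\Phi^\pm(i_*i^!\IC).$$
The pullback along $\mu$ of the class of $0\in\C$ defines a Gysin map
$$i^*\IC(-1)[-2]\to i^!\IC.$$
Lemma \ref{product} says that this map is an isomorphism away from $B_c$. Its cone $C$ is thus supported on $B_c$, and is unchanged by $\Phi^\pm$. We obtain distinguished triangles
\begin{equation}\label{triangle}
\Phi_c^\pm(-1)[-2]\to\Phi_c^\pm\to C\to.
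\end{equation}

The complex $\IC$ lies in perverse degree $n$. Since $j$ is affine, $i^*\IC$ lies in perverse degrees $n-1$ and $n$, while $i^!\IC$ lies in perverse degrees $n$ and $n+1$ \cite[4.1.10]{BBD}. Hence $C$ lies in degrees $n$ and $n+1$. If $\Phi^\pm_c$ is nonzero, and $a\leq b$ are the lowest and highest degrees in which it has perverse cohomology, then \eqref{triangle} shows that $C$ has perverse cohomology in degrees $a$ and $b+1$. Thus $a=b=n$, and $\Phi_c^\pm[n]$ is a mixed Hodge module. Its weights are at most $n$, because $p_!$ and $\iota^*$ do not raise weights.

The triangles also give us
$$(1-q)[\Phi_c^\pm]=[C]=[i^!\IC]-q[i^*\IC],$$
so $[\Phi^+_c]=[\Phi^-_c]$. Verdier duality $\DD$ inverts $q$, exchanges $i^*$ and $i^!$, and takes $[\IC]$ to $q^{-n}[\IC]$. Applying it to this equation, we find that $\DD[\Phi_c^\pm]=q^{-n}[\Phi_c^\pm]$. The weights of $\Phi_c^\pm[n]$ are therefore symmetric about $n$, and so they all equal $n$.
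\end{proof}

\begin{remark}
For the affine Grassmannian and for symplectic resolutions, statements of this kind are proven by estimating the dimensions of attracting sets \cite{MV,Na}. The proof above is instead a variant of the argument by which Richarz shows that hyperbolic localization commutes with nearby cycles \cite{Ri}.
\end{remark}

For small $\epsilon>0$, the stable locus for $c\pm\epsilon$ is $U\smallsetminus A_c^\mp$. Its inclusion into $U$ induces a projective map $\rho^\pm:X_{c\pm\epsilon}\to Z_c$. Over the complement of $B_c$, this map is an isomorphism onto $X_c\smallsetminus B_c$, which is dense in $X_c$.

\begin{proposition}\label{wall}
We have $\big[\rho^\pm_*\IC_{X_{c\pm\epsilon}}\big]=[\IC_{X_c}]+q^{-1}[\Phi_c^\pm]$.
\end{proposition}

\begin{proof}
We treat the plus sign. Let $K=\rho^+_*\IC_{X_{c+\epsilon}}$. By the decomposition theorem \cite{BBD,Sa},
$$K\cong\IC_{X_c}\oplus\bigoplus_s R_s[-s],$$
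where $R_s$ is a Hodge module of weight $s$ supported on $B_c$. Since $X_{c+\epsilon}$ has dimension $n-2$, duality implies that $R_s=0$ if and only if $R_{2n-4-s}=0$.

The set $A_c^+\smallsetminus B_c$ is the preimage of $B_c$ in the stable locus for $c+\epsilon$, and it lies in $\mu^{-1}(0)$. Cutting $A_c^+$ into $B_c$ and its complement, and using Lemma \ref{regular} and base change, we obtain
\begin{equation}\label{count}
[\Phi_c^+]=\big[\IC_X|_{B_c}\big]+(q-1)\big[\IC_{X_c}|_{B_c}\big]+(q-1)\sum_s(-1)^s[R_s].
\end{equation}
By (H3), $B_c$ is nowhere dense in $X$. Hence $\IC_X|_{B_c}$ lies in perverse degrees less than $n$, and its class has weights less than $n$. Likewise, the class of $\IC_{X_c}|_{B_c}$ has weights less than $n-2$. The first two terms on the right of \eqref{count} therefore contribute nothing in weights $n$ and higher.

The left side is concentrated in weight $n$, by Proposition \ref{perverse}. Comparing terms of weight $s+2$ gives $q[R_s]=[R_{s+2}]$ for all $s>n-2$. As only finitely many $R_s$ are nonzero, we have $R_s=0$ for $s>n-2$, and hence also for $s<n-2$. In weight $n$, Equation \eqref{count} now reads $[\Phi_c^+]=(-1)^nq[R_{n-2}]$, and the proposition follows.
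\end{proof}

We define the Poincar\'e polynomial of the hyperbolic localization to be
\begin{equation}\label{phi}
\varphi_c(q)=\sum_i\dim H_{\mathrm{cpt}}^{2n-i}(A_c^+;\IC_X)\,q^{i/2}.
\end{equation}

\begin{theorem}\label{rankone}
The polynomial $P_\theta$ takes the same value $P_\gen$ at every regular $\theta$. For each critical value $c$ we have $\varphi_c=q(P_\gen-P_c)$, and
$$P_X=(1-q)P_\gen+q\sum_c(P_\gen-P_c).$$
\end{theorem}

\begin{proof}
For a complex $K$ of mixed Hodge modules, let
$$W(K)=\sum_{i,k}(-1)^{i+k}\dim\operatorname{gr}^W_kH_{\mathrm{cpt}}^i(K)\,q^{k/2}.$$
This depends only on the class of $K$, and it is linear in $q$. If $V$ is semiprojective of pure dimension $m$, then purity and Poincar\'e duality give $W(\IC_V)=q^mP_V(q^{-1})$. The complex $\Phi_c^+$ is pure and $B_c$ is semiprojective, so we also have $W(\Phi_c^\pm)=q^n\varphi_c(q^{-1})$. Applying $W$ to Proposition \ref{wall} yields
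$$\varphi_c=q(P_{c+\epsilon}-P_c)=q(P_{c-\epsilon}-P_c),$$
which proves the first two statements.

If $\theta$ is regular, then $X$ is the disjoint union of the $\theta$-stable locus, the sets $A_c^+$ with $c>\theta$, and the sets $A_c^-$ with $c<\theta$. By Lemma \ref{regular},
$$q^nP_X(q^{-1})=(q-1)\,q^{n-1}P_\gen(q^{-1})+\sum_cq^n\varphi_c(q^{-1}).$$
Dividing by $q^n$ and inverting $q$ gives the last statement.
\end{proof}

\section{The Betti numbers of \boldmath$X$}\label{total}
We now let $X$ be a Hamiltonian variety for a torus of arbitrary rank $r$, and fix an adapted arrangement $\A$. The purpose of this section is to iterate Theorem \ref{rankone}.

\begin{proposition}\label{constant}
For every flat $F$, the polynomial $P_\theta$ is independent of $\theta\in F^\circ$.
\end{proposition}

\begin{proof}
Let $\fa\subseteq F$ be the line through two points of $F^\circ$. By Lemma \ref{stages} and Theorem \ref{rankone}, it is enough to show that every $\theta\in\fa\cap F^\circ$ is regular for the circle action on $X_\fa$. If $\theta$ were critical, Lemma \ref{stages} would give a flat $\langle x\rangle$ that meets $\fa$ only in $\theta$. But every flat containing $\theta$ contains $F$.
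\end{proof}

We denote this polynomial by $P_F$. To organize the induction, we use the interpretation of the characteristic polynomial as a valuation \cite{ER}. Call a function from a rational affine space to $\Z[q^{\pm1/2}]$ {\bf constructible} if it is a linear combination of indicator functions $1_G$ of nonempty affine subspaces. These indicator functions are linearly independent, because an affine space over $\Q$ is not a finite union of proper subspaces. We may therefore define a linear functional by
$$\int 1_G=(1-q^{-1})^{\dim G}.$$
Fubini's theorem holds for surjective affine maps, as one checks on the functions $1_G$. M\"obius inversion gives
\begin{equation}\label{open}
1_{F^\circ}=\sum_{G\subseteq F}\mob(F,G)\,1_G,\qquad\text{hence}\qquad\int1_{F^\circ}=\chi_F(1-q^{-1}).
\end{equation}
In particular, Proposition \ref{constant} says that $\theta\mapsto P_\theta$ is constructible.

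\begin{theorem}\label{main}
For every Hamiltonian $T$-variety $X$,
$$P_X(q)=(-q)^r\int_{\tq}P_\theta=(-q)^r\sum_F\chi_F(1-q^{-1})\cdot P_F(q).$$
\end{theorem}

\begin{proof}
The second equality is \eqref{open}, and the first is trivial for $r=0$. For $r=1$, we have
$$-q\int P_\theta=-q\Big((1-q^{-1})P_\gen-\sum_c(P_\gen-P_c)\Big),$$
which equals $P_X$ by Theorem \ref{rankone}. For $r>1$, choose a circle $T'\subset T$, and let $H(\eta)\subset\tq$ be the hyperplane lying over $\eta\in(\ft')^*_\Q$. The case of rank one, Lemma \ref{stages}, and induction on $r$ give
$$P_X=-q\int_{\eta}P_{X_{H(\eta)}}=(-q)^r\int_\eta\int_{H(\eta)}P_\theta=(-q)^r\int_{\tq}P_\theta.\qedhere$$
\end{proof}

Suppose that $X$ is an affine cone and $L$ is trivial. Then we may take $\A$ to be central, and the vertex of $X$ shows that $\{0\}$ is a flat. In this case
$$h_F(q)=(-q)^{\dim F}\chi_F(1-q^{-1})$$
is the $h$-polynomial of the broken circuit complex of the arrangement induced on $F$ \cite[\S 7.4]{Bj}, and the theorem takes the following form.

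\begin{corollary}\label{cone}
If $X$ is a cone, then $\displaystyle P_X(q)=\sum_F(-q)^{\codim F}h_F(q)\cdot P_F(q)$.
\end{corollary}

\section{The Betti numbers of \boldmath$X_\theta$}\label{reductions}
In this section we solve for the polynomials $P_\theta$ in terms of data on $X$. For a flat $G$, let $X^G=\{x\mid\langle x\rangle\subseteq G\}$. If $G\neq\tq$, choose a hyperplane
$$H=\{\theta\mid\langle\theta,\xi\rangle=c\}$$
that contains $G$ and is otherwise general, so that the flats contained in $H$ are exactly those contained in $G$. Here $\xi$ is a primitive cocharacter of $T$. For the circle defined by $\xi$, the fixed locus $B_c$ is equal to $X^G$. We define $\varphi_G$ to be the polynomial $\varphi_c$ of Equation \eqref{phi}, which is zero if $X^G$ is empty. For $G=\tq$, we put $\varphi_G=P_X$.

If $X$ is smooth and symplectic, the attracting set of a component $Z$ of $X^G$ is an affine bundle over $Z$ of rank $\frac12\codim Z$, and so
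\begin{equation}\label{smooth}
\varphi_G(q)=\sum_Zq^{\codim(Z)/2}\,P_Z(q).
\end{equation}

By Equation \eqref{open}, we may write
\begin{equation}\label{expand}
P_\theta=\sum_{G\ni\theta}(-1)^{\codim G}\,b_G,\qquad\text{where}\quad b_G=(-1)^{\codim G}\sum_{F\supseteq G}\mob(F,G)\,P_F.
\end{equation}

\begin{proposition}\label{triangular}
For every flat $G$,
$$\varphi_G=\sum_{E\subseteq G}q^{\codim E}(1-q)^{\dim E}\,b_E.$$
In particular, $\varphi_G$ does not depend on the choice of $H$.
\end{proposition}

\begin{proof}
The term indexed by $E$ is $(-q)^r$ times the integral of $(-1)^{\codim E}b_E1_E$. For $G=\tq$, the statement is therefore Theorem \ref{main}. Otherwise, let $H'$ be a translate of $H$ that contains no flat. Theorem \ref{rankone}, Lemma \ref{stages}, and Theorem \ref{main} give
$$\varphi_G=q\big(P_{X_{H'}}-P_{X_H}\big)=(-q)^r\left(\int_HP_\theta-\int_{H'}P_\theta\right).$$
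A flat $E$ that is not contained in $H$ either misses both hyperplanes or meets them in subspaces of the same dimension, so it does not contribute to the difference. The remaining flats are those contained in $G$, and they miss $H'$.
\end{proof}

Applying M\"obius inversion to Proposition \ref{triangular} and substituting into Equation \eqref{expand}, we obtain the formula that we were after.

\begin{theorem}\label{forward}
For every Hamiltonian $T$-variety $X$ and every $\theta\in\tq$,
$$P_\theta(q)=\sum_{G\ni\theta}\ \sum_{E\subseteq G}\ \frac{\mob(G,E)\cdot\varphi_E(q)}{(-q)^{\codim G}\,(1-q)^{\dim G}}.$$
\end{theorem}

We also obtain a family of inequalities among the Betti numbers of the reductions.

\begin{corollary}\label{positive}
The polynomial $b_G$ has nonnegative coefficients. It vanishes unless $G=\langle x\rangle$ for some $x\in X$.
\end{corollary}

\begin{proof}
If $G$ is a point, then $q^rb_G=\varphi_G$, and both statements are clear. In general, let $\fa$ be an affine subspace of complementary dimension that meets $G$ in a single point $\theta\in G^\circ$. No other flat meets $\fa$ in exactly this point, so the polynomial $b_{\{\theta\}}$ for $X_\fa$ is equal to $b_G$. If it is nonzero, then $X_\fa$ has a fixed point of weight $\theta$, and Lemma \ref{stages} gives a point $x$ with $\langle x\rangle=G$.
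\end{proof}

\begin{example}
Let $X=T^*\C^m$, where $T$ acts on $\C^m$ with weights $w_1,\ldots,w_m$ that span $\ft^*$. By Equation \eqref{smooth},
$$\varphi_G=q^{\#\{i\,\mid\, w_i\notin G\}}=\sum_{I}(1-q)^{|I|}q^{m-|I|},$$
where the sum is over the subsets $I\subseteq\{i\mid w_i\in G\}$. Grouping these subsets by their spans identifies the polynomials $b_G$, and we find that
$$P_0(q)=q^{m-r}\sum_{I\subseteq\{1,\ldots,m\}}(-1)^{r-\rk I}(q^{-1}-1)^{|I|-\rk I}.$$
This is $q^{m-r}$ times the value at $(0,q^{-1})$ of the Tutte polynomial of the weights, which is the broken circuit $h$-polynomial of the dual matroid, as in \cite{PW}. For generic $\theta$ only the spanning sets contribute, and we recover the formula of \cite{BD,HS}.
\end{example}

\begin{example}
Let $X$ be the cotangent bundle of the Grassmannian of planes in $\C^4$, with its torus of rank three and the Pl\"ucker line bundle. The proper subspaces $\langle x\rangle$ are spanned by the $6$ vertices, $12$ edges, $8$ triangles, and $3$ equatorial squares of an octahedron. The corresponding polynomials $\varphi_G$ are $q^4$, $q^3(1+q)$, $q^2(1+q+q^2)$, and $q^2(1+q)^2$. Proposition \ref{triangular} gives $b_G=q$ for each of these flats, and $b_G=1+4q$ for the whole space. Thus $P_\theta=1+4q$ for generic $\theta$, and $P_\theta=1+q$ at the center. This agrees with the description of the reductions as partial resolutions of the Kleinian singularity of type $D_4$.
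\end{example}

\section{Cox rings}\label{cox}
In this section we apply Corollary \ref{cone} to a cone that is built out of its reductions. Let $M$ be a {\bf conical symplectic resolution}, that is, a smooth connected semiprojective variety with a symplectic form of positive weight, such that the map to $Y=\Spec\C[M]$ is birational. Let $\fh=H^2(M;\C)$. We will use the following results of Namikawa; see also \cite[\S 2]{BPW}.

\begin{theorem}\label{nam}{\em\cite{N1,N2}}
There is a smooth $\bS$-equivariant map $\nu:\M\to\fh$ with zero fiber $M$, where $\bS$ scales $\fh$ with positive weight, and a relative symplectic form $\omega$ on $\M$, with the following properties.
\begin{enumerate}
\item The variety $\M$ is projective over $\Y=\Spec\C[\M]$, which is a cone with zero fiber $Y$. We have $H^1(\M;\cO)=0$ and $\operatorname{Pic}(\M)\otimes\Q=H^2(M;\Q)$.
\item The class of $\omega$ in the relative de Rham group $H^2_{DR}(\M/\fh)\cong\fh\otimes\C[\fh]$ is the identity map of $\fh$.
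\item There is a central arrangement $\A$ in $\fh_\Q$ whose open chambers are the ample cones of the crepant projective resolutions $\M'\to\Y$. These resolutions, among which is $\M$, are isomorphic in codimension one. The zero fiber $M'$ of each of them is a symplectic resolution of $Y$.
\end{enumerate}
\end{theorem}

Choose line bundles $L_1,\ldots,L_r$ on $\M$ that form a basis of $\fh_\Q$, and let $\cT\to\M$ be the corresponding principal bundle for $T=(\C^\times)^r$. We identify $\ft^*$ with $\fh$ in such a way that the functions of weight $\theta$ on $\cT$ are the sections of the line bundle $L_\theta$ of class $\theta$. The {\bf Cox ring}
$$R=\C[\cT]=\bigoplus_{\theta\in\Z^r}H^0(\M;L_\theta)$$
is finitely generated \cite[1.3.2]{BCHM}, and we put $X=\Spec R$. Thus $X\git T=\Y$.

If $\theta$ lies in the closed chamber of $\M'$, then it is semiample on $\M'$ by the basepoint-free theorem. It contracts $M'$ onto a normal variety $M_\theta$, which is a crepant partial resolution of $Y$.

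\begin{proposition}\label{coxham}
The variety $X$ is a Hamiltonian $T$-variety and a cone, with moment map $\nu$.
\end{proposition}

\begin{proof}
We begin with the Poisson structure, which for a single line bundle goes back to Kaledin \cite{Ka2}. Let $\nu_1,\ldots,\nu_r$ be the coordinates of $\nu$. Property (2) says that $\omega$ and $\sum\nu_ic_1(L_i)$ agree in $H^2_{DR}(\M/\fh)$. Since $H^1(\M;\cO)=0$, they already agree in the hypercohomology of $\Omega^{\geq1}_{\M/\fh}$. Choose an affine cover on which each $L_i$ is trivial, with fiber coordinates $z_{ia}$ on the chart $a$. After rescaling $\omega$ by a constant, we find relative one-forms $\beta_a$ with $d\beta_a=\omega$ such that the forms
$$\beta_a+\sum_i\nu_i\,d\log z_{ia}$$
glue to a $T$-invariant relative one-form on $\cT$. The obstruction to lifting it to a $T$-invariant absolute one-form $\beta$ lies in $H^1(\M;\cO)\otimes\fh^*=0$.

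We have $\iota_\xi d\beta=\pm d\nu_\xi$, and the restriction of $d\beta$ to each fiber of $\nu$ is the pullback of $\omega$. A null vector of $d\beta$ is therefore tangent to a fiber of $\nu$, hence tangent to a $T$-orbit, hence zero. Thus $d\beta$ is symplectic. With the appropriate sign, it defines a bracket on $R$ that satisfies (H1). Condition (H3) holds because $\cT$ is a dense open subset of $X$.

Next, lift the action of $\bS$ to the bundles $L_i$, and choose nonconstant generators of $R$ that are eigenvectors for $T\times\bS$. A nonempty product of generators cannot have weight zero. Indeed, it would be a nonzero constant, so one of the generators would be a nowhere vanishing section of some $L_\theta$. This forces $\theta=0$, and the units of $\C[\M]$ are constant. It follows that some cocharacter of $T\times\bS$ is positive on the weights of all of the generators. We take it as the scaling action on $X$. It makes $X$ a cone, and $\nu$ is homogeneous of positive degree.

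It remains to check (H2). Let $y\in\Y$, and let $V_y\subseteq\fh_\Q$ be the space of classes that have degree zero on every curve in the fiber $\M_y$. We claim that
\begin{equation}\label{claim}
V_y\subseteq\Pi(x)\quad\text{for all $x\in X$ lying over $y$.}
\end{equation}
Let $\theta\in V_y$, let $\theta_0$ be ample on $\M$, and fix $z\in\cT$ over $y$. For every $s\in\Q$, the class $\theta_0+s\theta$ is ample on $\M_y$, and therefore over a neighborhood of $y$. Since $\Y$ is affine, this implies that $\theta_0+s\theta\in\Pi(z)$. As $\Pi(z)$ is a polyhedral cone, it contains $\pm\theta$. We thus have eigenfunctions $f$ and $f'$ of weights $\pm m\theta$, with $m>0$, that are nonzero at $z$. Their product is a function on $\Y$ that is nonzero at $y$, so $f(x)\neq0$, which proves the claim.

A holomorphic two-form vanishes on any curve, so property (2) shows that $\nu(y)\in V_y\otimes\C$. By \eqref{claim}, this space is contained in $\ft_x^\perp$.
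\end{proof}

\begin{proposition}\label{coxred}
Namikawa's arrangement $\A$ is adapted to $X$. For all $\theta\in\fh_\Q$, the normalization of $X_\theta$ is $M_\theta$.
\end{proposition}

\begin{proof}
Suppose that $\theta$ is ample on $\M'$. The principal bundle $\cT'\to\M'$ also has $R$ as its ring of functions. If $f\in R$ has weight $m\theta$ with $m>0$, then the locus $f\neq0$ in $\cT'$ is affine, and so it is equal to $\Spec R[f^{-1}]$. Thus $\cT'$ is the $\theta$-semistable locus of $X$. The intersection of the cones $\Pi(x)$ that contain $\theta$ is therefore the semiample cone of $\M'$, which is a closed chamber of $\A$.

As $\theta$ ranges over all of $\fh_\Q$, such intersections form a fan \cite{BH}. This fan contains the chambers, so it is the fan of faces of $\A$. Each $\Pi(x)$ is a union of cones of the fan, and hence its span is a flat.

Now let $\theta$ be any point in the closed chamber of $\M'$. Then $\M'$ surjects onto $Z_\theta=\Proj\bigoplus_mH^0(\M';L_{m\theta})$, so the zero fiber of $Z_\theta$ is the image of $M'$. This image is irreducible and birational to $Y$, and its normalization is $M_\theta$. For a general point $y\in Y$ the fiber $\M_y$ is a point, and \eqref{claim} shows that every point of $X$ over $y$ is stable. Hence $X_\theta$ is the whole of the zero fiber.
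\end{proof}

Normalization does not change intersection cohomology. We write $M_F$ for any of the varieties $M_\theta$ with $\theta\in F^\circ$, all of which have the same intersection Betti numbers by Proposition \ref{constant}. Corollary \ref{cone} now gives our final result.

\begin{theorem}\label{coxthm}
Let $X$ be the spectrum of the Cox ring of the universal deformation of a conical symplectic resolution $M$. Then
$$P_X(q)=\sum_F(-q)^{\codim F}\,h_F(q)\cdot P_{M_F}(q),$$
where $F$ ranges over the flats of Namikawa's arrangement.
\end{theorem}

\begin{remark}
Corollary \ref{positive} yields a statement in which $X$ does not appear. For any conical symplectic resolution and any flat $G$, the polynomial $(-1)^{\codim G}\sum_{F\supseteq G}\mob(F,G)P_{M_F}$ has nonnegative coefficients. When $G$ is a hyperplane, this follows from the decomposition theorem.
\end{remark}

\begin{example}
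Let $M$ be the minimal resolution of a Kleinian singularity. Then $\A$ is the Coxeter arrangement, and $P_{M_F}=1+q\dim F$. In type $D_m$, the dimension of the smallest flat through a point is the number of distinct nonzero squares of its coordinates, plus one if exactly one coordinate vanishes. Summing over a field with $t$ elements, we get
$$\sum_F\chi_F(t)\dim F=\frac{t-1}{2}\big(t^m-(t-2)^m\big)+m(t-1)^{m-1}.$$
Setting $t=1-q^{-1}$, we find that the cone $X$, which has dimension $2m+2$, satisfies
$$P_X(q)=\frac{(1+q)^m+(1-q)^m}{2}-mq^2.$$
For $m=3$ this is equal to $1$, as it should be: in type $D_3=A_3$ the surface $M$ is hypertoric, and $X=\C^8$ when the $L_i$ generate the Picard group.
\end{example}

\begin{example}
Let $G$ be simply connected and semisimple, and let $M=T^*(G/P)$. If the $L_i$ generate the Picard group, then $\cT=T^*(G/[P,P])$, so $X$ is the affine closure of this cotangent bundle. When $P$ is maximal, Theorem \ref{coxthm} says that
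$$P_X=P_{G/P}-qP_Y.$$
For the Grassmannian of planes in $\C^4$, we have $P_{G/P}=1+q+2q^2+q^3+q^4$ and $P_Y=1+q^2$, hence $P_X=1+2q^2+q^4$. In this case $X$ is the closure of the minimal nilpotent orbit of $\mathfrak{so}_8$, which has no symplectic resolution. The answer agrees with the known formula $\sum q^{e-1}$, where $e$ runs over the exponents $1,3,3,5$.
\end{example}

\end{document}
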